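\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\e}{\epsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\her}[1]{\mathrm{her}\left(#1\right)}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\begin{document}

\title[Lindblad decompositions]{Lindblad decompositions, simplicity, and central sequences for completely positive semigroups on $C^*$-algebras}
\author{Claude}
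\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the separable $C^*$-algebras $A$ on which the generator of every norm continuous completely positive semigroup has Lindblad's form $a \mapsto \Psi(a)+k^*a+ak$, with the completely positive map $\Psi$ taking values in $A$ and not merely in a weak closure.
In the unital case these are exactly the direct sums of a commutative algebra and finitely many simple algebras, and $k$ can then be chosen in $A$.
In general, the condition is that the hereditary subalgebra generated by each cut-down $(a-\e)_+$ is such a direct sum.
Simple $C^*$-algebras admit the decomposition without any assumption of separability, nuclearity or a unit.
As a consequence, we identify the separable unital $C^*$-algebras on which all norm continuous Markov semigroups are spatial.
\end{abstract}

\maketitle

\section{Introduction}

Gorini, Kossakowski and Sudarshan \cite{GKS} and Lindblad \cite{Lindblad} showed that the generator of a norm continuous quantum dynamical semigroup, on a matrix algebra and on $B(H)$ respectively, has the form
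\begin{equation}
\label{Form}
L(a) = \Psi(a) + k^*a + ak,
\end{equation}
where $\Psi$ is completely positive.
Lindblad connected the extension of this result to other algebras with a problem in cohomology \cite{Lindblad:cohomology}.
Christensen and Evans \cite[Theorem 3.1]{CE} then obtained \eqref{Form} for every norm continuous completely positive semigroup on a represented $C^*$-algebra $A$.
In their theorem, $k$ and the values of $\Psi$ lie in the weak closure of $A$.
It therefore leaves open the question of which $C^*$-algebras satisfy Lindblad's theorem with the decomposition taking place in the algebra itself.

For unital $A$ this question has a dynamical meaning.
Bhat, Liebscher and Skeide \cite{BLS} proved that \eqref{Form} can be achieved with $k \in A$ precisely when the semigroup is spatial, that is, when it dominates $a \mapsto c_t^*ac_t$ for some norm continuous semigroup $(c_t)$ in $A$.
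Outer derivations are a known obstruction; see \cite[Example 4.2.4]{BBLS} and its discussion in \cite{BLS}.
For derivations, which correspond to reversible dynamics, the situation has long been understood.
Sakai proved that derivations of simple $C^*$-algebras are implemented by multipliers \cite{Sakai1,Sakai2}.
Elliott \cite{Elliott} and Akemann and Pedersen \cite{AP} found all separable $C^*$-algebras with this property: they are the direct sums of a continuous trace algebra and a family of simple algebras.

This article gives the corresponding classification for irreversible dynamics.
We prove (Theorem \ref{MainThm}) that the following properties of a separable $C^*$-algebra $A$ are equivalent:
\begin{enumerate}
\item every generator of a norm continuous completely positive semigroup on $A$ has the form \eqref{Form} with $\Psi(A) \subseteq A$ and $Ak \subseteq A$;
\item every such generator has the form \eqref{Form} with $\Psi(A) \subseteq A$ and $k \in A^{**}$; and
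\item for all $a \in A_+$ and $\e>0$, the hereditary subalgebra generated by $(a-\e)_+$ is the direct sum of a commutative $C^*$-algebra and finitely many simple $C^*$-algebras.
\end{enumerate}
When $A$ is unital, (iii) says that $A$ is itself such a direct sum.
Along the way we show that every simple $C^*$-algebra satisfies (i) (Theorem \ref{SimpleThm}).
We are not aware of an earlier published proof of this even for UHF algebras, the observable algebras of quantum spin systems.

The answer differs from the one for derivations in two ways.
First, the class is smaller.
For an infinite compact metric space $X$, all derivations of $C(X,M_2)$ are inner, yet (ii) fails.
Second, outer derivations are no obstruction to (ii), since every derivation is implemented in $A^{**}$.
One could therefore hope that (ii) always holds, and it turns out to be no weaker than (i).
In particular, the necessity of (iii) calls for generators that are really dissipative.
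We borrow from \cite{AP,Elliott} the idea of summing central sequences with disjoint supports.
The obstruction we use is different: a matrix coefficient of $k$ is determined by $L$ whenever the transition rate between the two vectors involved vanishes.

Section \ref{IrredSec} fixes terminology and recalls the form of a generator in a single irreducible representation.
Section \ref{SimpleSec} treats simple algebras.
There we control the decomposition on some small hereditary subalgebra, by nearly maximizing a variance, and then use simplicity to carry the estimate to the whole algebra with no loss in the constant.
The obstruction is established in Section \ref{RateSec}, and in Section \ref{CentralSec} we construct generators to which it applies.
The classification is proved in Section \ref{MainSec}, and Section \ref{SpatialSec} contains its consequences.

\subsection{Notation}
Ideals are closed and two-sided, $I^\perp$ is the annihilator of an ideal $I$, and $\her{c}=\overline{cAc}$ for $c \in A_+$.
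We abbreviate ``completely positive'' to c.p.
Inner products are linear in the first variable.
For vectors $\zeta,\Omega$, we write $\zeta\Omega^*$ for the operator $\xi \mapsto \ip{\xi}{\Omega}\zeta$, and $p_\zeta := \zeta\zeta^*$ when $\|\zeta\|=1$.

A representation of $A$, or a bounded linear map $A \to A^{**}$, is denoted by the same symbol as its weak$^*$ continuous extension to $A^{**}$.
If $\pi:A \to B(H)$ is irreducible, then $\pi$ maps a direct summand of $A^{**}$ isomorphically onto $B(H)$ and annihilates the complementary summand.
We use this to regard $B(H)$ as a direct summand of $A^{**}$.
This summand is contained in $I^{**}$ whenever $I$ is an ideal with $\pi(I) \neq 0$.

\section{Generators and irreducible representations}
\label{IrredSec}

\begin{defn}
Let $A$ be a $C^*$-algebra.
A \textbf{generator} on $A$ is a bounded linear map $L:A \to A$ such that $e^{tL}$ is c.p.\ for all $t \geq 0$.
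A \textbf{Lindblad decomposition} of $L$ is a pair $(\Psi,k)$, where $\Psi:A \to A$ is c.p.\ and $k \in A^{**}$, such that \eqref{Form} holds for all $a \in A$.
The decomposition is \textbf{inner} if $Ak \subseteq A$.
\end{defn}

If $A$ is unital, then innerness just means that $k \in A$.
The next two lemmas are well known.
We include proofs because we need a norm estimate and do not assume that $A$ is unital.

\begin{lemma}
\label{IsGenerator}
Let $\Phi:A \to A^{**}$ be c.p.\ and let $l \in A^{**}$.
If $L(a) := \Phi(a)+l^*a+al$ lies in $A$ for all $a \in A$, then $L$ is a generator on $A$.
\end{lemma}

\begin{proof}
On $A^{**}$, the maps $e^{t\Phi}$ and $a \mapsto e^{tl^*}ae^{tl}$ are c.p.\ for $t \geq 0$.
By the Lie product formula, so is $e^{tL}$, and this map leaves $A$ invariant.
\end{proof}

Apart from the estimate, the following is a case of the Christensen--Evans theorem.
The use of rank one operators to find $k_0$ is standard for $B(H)$; cf.\ \cite{AZ}.

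\begin{lemma}
\label{IrredForm}
Let $L$ be a generator on $A$ and let $\pi:A \to B(H)$ be irreducible.
There is $k_0 \in B(H)$ with $\|k_0\| \leq \frac32\|L\|$ such that
\[ \Psi_0(a) := \pi(L(a)) - k_0^*\pi(a) - \pi(a)k_0 \]
defines a c.p.\ map $A \to B(H)$.
In particular, $\|\Psi_0\| \leq 4\|L\|$.
\end{lemma}

\begin{proof}
Put $\Lambda := \pi \circ L:A^{**} \to B(H)$; this map preserves adjoints.
If $a_0,\dots,a_n \in A^{**}$ and $\xi_0,\dots,\xi_n \in H$ satisfy $\sum_j \pi(a_j)\xi_j=0$, then
\begin{equation}
\label{CCP}
\sum_{i,j=0}^n \ip{\Lambda(a_i^*a_j)\xi_j}{\xi_i} \geq 0.
\end{equation}
Indeed, the same sum with $\pi \circ e^{tL}$ in place of $\Lambda$ is nonnegative for $t \geq 0$ and vanishes at $t=0$, and \eqref{CCP} is its derivative there.

Fix a unit vector $\Omega \in H$, set $\gamma := \ip{\Lambda(p_\Omega)\Omega}{\Omega} \in \mathbb{R}$, and define $k_0$ by
\[ k_0^*\zeta := \Lambda(\zeta\Omega^*)\Omega - \tfrac12\gamma\zeta \qquad (\zeta \in H). \]
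Then $\|k_0\| \leq \frac32\|L\|$.
Given $a_1,\dots,a_n \in A$ and $\xi_1,\dots,\xi_n \in H$, put $\zeta := \sum_{j \geq 1} \pi(a_j)\xi_j$ and apply \eqref{CCP} with $a_0 := -\zeta\Omega^*$ and $\xi_0 := \Omega$.
This gives
\begin{align*}
0 &\leq \sum_{i,j \geq 1} \ip{\Lambda(a_i^*a_j)\xi_j}{\xi_i} - 2\,\mathrm{Re}\sum_{i \geq 1} \ip{(k_0^*+\tfrac12\gamma)\pi(a_i)^*\zeta}{\xi_i} + \gamma\|\zeta\|^2 \\
&= \sum_{i,j \geq 1} \ip{\Psi_0(a_i^*a_j)\xi_j}{\xi_i}. \qedhere
\end{align*}
\end{proof}

\section{Simplicity implies inner decompositions}
\label{SimpleSec}

Up to and including Proposition \ref{Spread}, we work in the following setting.
The $C^*$-algebra $A \subseteq B(H)$ is simple and acts irreducibly, $\sigma:A \to B(K)$ is a nondegenerate representation, $W \in B(H,K)$, and
\[ \delta(b) := \sigma(b)W - Wb \qquad (b \in A). \]
Moreover, $E \subseteq B(H,K)$ is a norm closed subspace such that
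\begin{equation}
\label{Standing}
\sigma(A)E \subseteq E, \quad EA \subseteq E, \quad E^*E \subseteq A, \quad\text{and}\quad \sigma(A)\delta(A) \subseteq E.
\end{equation}
Let
\[ \cZ := \{Z \in B(H,K) : \sigma(a)Z = Za \text{ for all } a \in A\}. \]
For $Z,Z' \in \cZ$, the operator $Z'^*Z$ is a scalar, by irreducibility.
Thus $\cZ$ is a Hilbert space in the operator norm, and $Z\Omega \perp Z'\Omega'$ whenever $\Omega \perp \Omega'$.
For a unit vector $\Omega \in H$, the map $Z \mapsto Z\Omega$ is isometric.
We write $P_\Omega \in B(K)$ for the projection onto its range $\cZ\Omega$.
Note that
\begin{equation}
\label{FixP}
\sigma(e)P_\Omega = P_\Omega \quad\text{whenever } e \in A \text{ and } e\Omega=\Omega.
\end{equation}

The first lemma uses the nets with which Akemann, Anderson and Pedersen excise pure states \cite{AAP}.

\begin{lemma}
\label{Excise}
Let $\Omega \in H$ be a unit vector.
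There are nets $(e_\lambda),(f_\lambda)$ of positive contractions in $A$ such that $e_\lambda f_\lambda=f_\lambda$, $f_\lambda\Omega=\Omega$, and $\sigma(e_\lambda) \to P_\Omega$ strongly.
\end{lemma}

\begin{proof}
Let $N := \{a \in A: a\Omega=0\}$.
By Kadison's transitivity theorem, $a \mapsto a\Omega$ induces a Banach space isomorphism $A/N \to H$, and there is a positive contraction $d \in A$ with $d\Omega=\Omega$.
Clearly $\sigma(N)$ annihilates $\cZ\Omega$.
Conversely, if $\sigma(N)\theta=0$, then $Z(a\Omega) := \sigma(a)\theta$ defines an element of $\cZ$, and $Z\Omega=\theta$ since $\sigma$ is nondegenerate.
So $\cZ\Omega$ is the common kernel of $\sigma(N)$.

Let $(u_\lambda)$ be an increasing approximate unit for $N \cap N^*$.
It follows that $\sigma(u_\lambda) \to 1-P_\Omega$ strongly.
The positive contractions $d_\lambda := d(1-u_\lambda)d$ fix $\Omega$, and $\sigma(d_\lambda) \to P_\Omega$ strongly by \eqref{FixP}.
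Take $e_\lambda := \min(2d_\lambda,1)$ and $f_\lambda := (2d_\lambda-1)_+$, and recall that continuous functional calculus is strongly continuous on positive contractions.
\end{proof}

\begin{lemma}
\label{Local}
For every $\e>0$ there exist a nonzero $x \in A$, $\eta \in E$, and $Z \in \cZ$ with $\|Z\| \leq \|W\|$, such that the restriction of $W-\eta-Z$ to $\overline{xH}$ has norm at most $14\e$.
\end{lemma}

\begin{proof}
Set
\[ \mu := \sup_{\|\Omega\|=1} \|(1-P_\Omega)W\Omega\|^2 \quad\text{and}\quad c := \mu-\e^2, \]
and choose a unit vector $\Omega_0$ with $\|(1-P_{\Omega_0})W\Omega_0\|^2 > c$.
By Lemma \ref{Excise} and nondegeneracy of $\sigma$, there are positive contractions $e,f,u \in A$ such that $ef=f$, $f\Omega_0=\Omega_0$, and $\|\sigma(u)(1-\sigma(e))W\Omega_0\|^2>c$.
Put $\eta := -\sigma(u)\delta(e) \in E$.
For every unit vector $\Omega$ with $e\Omega=\Omega$, \eqref{FixP} gives
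\begin{equation}
\label{EtaFormula}
\eta\Omega = \sigma(u)(1-\sigma(e))W\Omega = \sigma(u)(1-\sigma(e))(1-P_\Omega)W\Omega.
\end{equation}

The self-adjoint element $d := f(\eta^*\eta-c)f$ lies in $A$ and satisfies $\ip{d\Omega_0}{\Omega_0}>0$.
Hence $d_+ \neq 0$.
Let $x := fd_+$ and $H_0 := \overline{xH}$.
Since $x^*(\eta^*\eta-c)x=d_+^3$, we have $x \neq 0$, and every unit vector $\Omega \in H_0$ satisfies
\[ e\Omega=\Omega \quad\text{and}\quad \|\eta\Omega\|^2 \geq c. \]

Fix such an $\Omega$, and put $y := (1-P_\Omega)W\Omega$ and $y' := (1-\sigma(e))y$.
By \eqref{EtaFormula}, $\eta\Omega=\sigma(u)y'$.
Any positive contraction $T$ satisfies $(1-T)^2 \leq 1-T^2$.
Using this twice,
\[ \|y-y'\|^2+\|y'-\eta\Omega\|^2 \leq \|y\|^2-\|\eta\Omega\|^2 \leq \mu-c = \e^2. \]
Define $Z_\Omega \in \cZ$ by $Z_\Omega\Omega=P_\Omega W\Omega$.
Then $\|Z_\Omega\| \leq \|W\|$ and
\begin{equation}
\label{Pointwise}
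\|(W-\eta-Z_\Omega)\Omega\| = \|y-\eta\Omega\| \leq 2\e.
\end{equation}

It remains to remove the dependence of $Z_\Omega$ on $\Omega$.
Let $\Omega,\Omega' \in H_0$ be orthonormal and let $Z'' := Z_{(\Omega+\Omega')/\sqrt2}$.
Three applications of \eqref{Pointwise} give
\[ \|(Z_\Omega-Z'')\Omega+(Z_{\Omega'}-Z'')\Omega'\| \leq (4+2\sqrt2)\e. \]
The two summands are orthogonal, with norms $\|Z_\Omega-Z''\|$ and $\|Z_{\Omega'}-Z''\|$.
Therefore $\|Z_\Omega-Z_{\Omega'}\| \leq \sqrt2(4+2\sqrt2)\e \leq 10\e$.
Now fix a unit vector $\Omega \in H_0$ and take $Z := Z_\Omega$.
The operator $W-\eta-Z$ has norm at most $2\e$ on $\C\Omega$ and at most $12\e$ on $H_0 \ominus \C\Omega$.
\end{proof}

We have no control over how small the subspace $\overline{xH}$ is.
Simplicity makes this irrelevant.

\begin{prop}
\label{Spread}
There exists $Z \in \cZ$ with $\|Z\| \leq \|W\|$ and $\sigma(A)(W-Z) \subseteq E$.
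\end{prop}

\begin{proof}
Let $\e>0$, take $x,\eta,Z$ from Lemma \ref{Local}, and put $R := W-\eta-Z$.
We claim that
\begin{equation}
\label{Dist}
\dist(\sigma(a)(W-Z),E) \leq 14\e\|a\| \quad\text{for all } a \in A.
\end{equation}

Suppose first that $x_1,\dots,x_n \in xA$ and that $w := \sum_j x_j^*x_j$ is a contraction.
We have
\[ \sigma(aw)(W-Z) - \sigma(a)\sum_j \sigma(x_j^*)Rx_j = \sum_j \sigma(ax_j^*)\big(\delta(x_j)+\eta x_j\big) \in E. \]
The range of each $x_j$ lies in $xH$, so $\|\sum_j \sigma(x_j^*)Rx_j\| \leq 14\e\|w\|$.
Thus $\sigma(aw)(W-Z)$ is within $14\e\|a\|$ of $E$.

To deduce \eqref{Dist}, we check that $w$ can be chosen with $aw$ arbitrarily close to $a$ (cf.\ \cite{Brown}).
As $A$ is simple, $a$ can be approximated by a sum $\sum_j b_jy_j$ with $b_j \in A$ and $y_j \in xA$.
Put $s := \sum_j y_j^*y_j$ and, for $t>0$, $x_j := y_j(t+s)^{-1/2} \in xA$.
Then $w=s(t+s)^{-1}$ is a positive contraction, and $y_jw \to y_j$ as $t \to 0$ because $y_j^*y_j \leq s$.
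This proves the claim.

For each $\e>0$, the elements $Z \in \cZ$ that satisfy $\|Z\| \leq \|W\|$ and \eqref{Dist} thus form a nonempty, closed, bounded, convex subset of a Hilbert space.
These sets are nested and weakly compact, so they have a common element.
\end{proof}

\begin{prop}
\label{Gauge}
Let $A \subseteq B(H)$ be simple and irreducible, let $\Psi_0:A \to B(H)$ be c.p., and let $k_0 \in B(H)$.
Suppose that $L(a) := \Psi_0(a)+k_0^*a+ak_0$ lies in $A$ for all $a \in A$.
Then there is $k \in B(H)$ such that $Ak \subseteq A$, $\|k\| \leq \|k_0\|+\frac32\|\Psi_0\|$, and $a \mapsto L(a)-k^*a-ak$ is c.p.
\end{prop}

\begin{proof}
By Stinespring's theorem, $\Psi_0=W^*\sigma(\cdot)W$ with $\sigma$ nondegenerate and $\|W\|^2=\|\Psi_0\|$.
Define $\delta$ as above, and let $E$ be the closed span of $\sigma(A)\delta(A)$.
The identity $\delta(b)c=\delta(bc)-\sigma(b)\delta(c)$ shows that $EA \subseteq E$.
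Also,
\[ \delta(b)^*\sigma(a)\delta(c) = \Psi_0(b^*ac)-b^*\Psi_0(ac)-\Psi_0(b^*a)c+b^*\Psi_0(a)c. \]
The right-hand side is unchanged when $\Psi_0$ is replaced by $L$, since the terms involving $k_0$ cancel.
It therefore lies in $A$, and \eqref{Standing} holds.

Let $Z$ be given by Proposition \ref{Spread}, and set
\[ \Psi(a) := (W-Z)^*\sigma(a)(W-Z), \qquad k := k_0+Z^*W-\tfrac12Z^*Z. \]
Expanding, we find $\Psi(a)=L(a)-k^*a-ak$, and $k$ satisfies the stated bound.
Moreover $\Psi(a^*b) \in E^*E \subseteq A$ for all $a,b \in A$, so $\Psi(A) \subseteq A$.

Consequently $\Delta(a) := k^*a+ak$ lies in $A$ for all $a \in A$, and so
\[ a(bk-kb) = \Delta(ab)-\Delta(a)b \in A \qquad (a,b \in A). \]
This is \eqref{Standing} for the identity representation, with $k$ in place of $W$ and $A$ in place of $E$.
In this case $\cZ=\C1$, and a second application of Proposition \ref{Spread} gives $Ak \subseteq A$.
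\end{proof}

An operator $k \in B(H)$ with $Ak \subseteq A$ can be replaced by an element of $A^{**}$.
Indeed, if $(u_\lambda)$ is an approximate unit of $A$ and $\tilde k$ is a weak$^*$ cluster point in $A^{**}$ of the net $(u_\lambda k) \subseteq A$, then
\begin{equation}
\label{Tilde}
\|\tilde k\| \leq \|k\| \quad\text{and}\quad a\tilde k=ak \quad\text{for all } a \in A.
\end{equation}

\begin{thm}
\label{SimpleThm}
Every generator $L$ on a simple $C^*$-algebra has an inner Lindblad decomposition $(\Psi,k)$ with $\|k\| \leq 8\|L\|$.
\end{thm}

\begin{proof}
Any irreducible representation is faithful.
Apply Lemma \ref{IrredForm}, Proposition \ref{Gauge} and \eqref{Tilde} in turn.
\end{proof}

\section{Transition rates and an obstruction}
\label{RateSec}

The pair $(\Psi,k)$ in \eqref{Form} is far from unique.
To rule out all choices at once, we isolate matrix coefficients that are asymptotically independent of the choice.
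The quantities in (iii) below are the rates of transition between the pure states given by $\xi_m$ and $\zeta_m$.

\begin{lemma}
\label{Obstruction}
Let $\Phi$, $l$ and $L$ be as in Lemma \ref{IsGenerator}.
Let $e \in A_+$, and for $m \in \N$ let $\pi_m:A \to B(H_m)$ be irreducible and let $\xi_m,\zeta_m \in H_m$ be orthonormal.
Suppose that:
\begin{enumerate}
\item $\pi_m(e)$ fixes $\xi_m$ and $\zeta_m$ for each $m$;
\item the sequence $\ip{\pi_m(a)\xi_m}{\zeta_m}$ converges for each $a \in A$;
\item $\ip{\pi_m(\Phi(p_{\zeta_m}))\xi_m}{\xi_m} \to 0$ and $\ip{\pi_m(\Phi(p_{\xi_m}))\zeta_m}{\zeta_m} \to 0$; and
\item the sequence $\ip{\pi_m(\Phi(e))\xi_m}{\zeta_m}$ does not converge.
\end{enumerate}
Then $L$ is a generator with no Lindblad decomposition.
\end{lemma}

\begin{proof}
Suppose that $(\Psi,k)$ is a Lindblad decomposition, and put $y := l-k$.
Then
\begin{equation}
\label{Difference}
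\Psi(a)-\Phi(a) = y^*a+ay
\end{equation}
for all $a \in A$, and hence for all $a \in A^{**}$.
Consider the positive operators $S := \pi_m(\Psi(p_{\zeta_m}))$ and $T := \pi_m(\Phi(p_{\zeta_m}))$.
Since $\xi_m \perp \zeta_m$, \eqref{Difference} gives
\[ \ip{S\xi_m}{\xi_m}=\ip{T\xi_m}{\xi_m} \quad\text{and}\quad \ip{(S-T)\xi_m}{\zeta_m}=\ip{\pi_m(y)\xi_m}{\zeta_m}. \]
By the Cauchy--Schwarz inequality for $S$ and for $T$,
\begin{equation}
\label{RateBound}
|\ip{\pi_m(y)\xi_m}{\zeta_m}| \leq \big(\|\Psi\|^{1/2}+\|\Phi\|^{1/2}\big)\ip{T\xi_m}{\xi_m}^{1/2},
\end{equation}
which tends to $0$ by (iii).
Symmetrically, $\ip{\pi_m(y)\zeta_m}{\xi_m} \to 0$.
Using (i) and \eqref{Difference},
\[ \ip{\pi_m(\Psi(e)-\Phi(e))\xi_m}{\zeta_m} = \ip{\xi_m}{\pi_m(y)\zeta_m}+\ip{\pi_m(y)\xi_m}{\zeta_m} \to 0. \]
As $\Psi(e) \in A$, this is incompatible with (ii) and (iv).
\end{proof}

\begin{example}
\label{BasicExample}
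Let $A$ be the algebra of convergent sequences $a=(a_m)$ in $M_2$.
Put $b := e_{12}+e_{21}$ and $V_m := b+(-1)^m1$, and define
\[ \Phi(a)_m := V_ma_{m+1}V_m, \qquad L(a)_m := \Phi(a)_m-\tfrac12(V_m^2a_m+a_mV_m^2). \]
We regard $\Phi$ as a map into $A^{**}=\ell^\infty(\N \cup \{\infty\},M_2)$ by setting $V_\infty := b$ and $\infty+1 := \infty$.
Since $L(a)_m \to -\frac12[b,[b,a_\infty]]$, we have $L(A) \subseteq A$.
Let $\pi_m$ be evaluation at $m$, let $\xi_m,\zeta_m$ be the standard basis, and let $e=1$.
The rates in (iii) vanish, because $\Phi(a)_m$ depends only on $a_{m+1}$, while $\Phi(1)_m=2+2(-1)^mb$.
So $L$ has no Lindblad decomposition.
\end{example}

\section{Central sequences and generators without decompositions}
\label{CentralSec}

Throughout this section, $A$ is separable and $(a_j)$ is a dense sequence in $A$.
We apply Lemma \ref{Obstruction} in two situations.
The first uses a single irreducible representation.

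\begin{prop}
\label{NonSimple}
If $A$ has an irreducible representation $\pi:A \to B(H)$ such that $\pi(A)$ is not simple, then some generator on $A$ has no Lindblad decomposition.
\end{prop}

\begin{proof}
Let $J$ be an ideal with $0 \neq \pi(J) \neq \pi(A)$; note that $\pi(J)$ acts nondegenerately.
By functional calculus there are positive contractions $c,e \in A$ with $ec=c$ such that the image of $c$ in $\pi(A)/\pi(J)$ has norm one.
Let $H_1$ be the space of vectors fixed by $\pi(e)$.
Let $(u_n)$ be an increasing approximate unit for $J$ that is quasicentral in $A$ (see \cite{Arveson} or \cite[Section 3.12]{Pedersen}).

Since $\|\pi(c(1-u_n))\| \geq 1$, there are unit vectors $\omega_n$ such that the vectors $\omega_n' := \pi(c(1-u_n))\omega_n \in H_1$ have norm at least $\frac12$.
For $y \in J$ we have $\|\pi(y)\omega_n'\| \leq \|yc(1-u_n)\| \to 0$, and in particular $\omega_n' \to 0$ weakly.
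Hence, given $y \in J$ and a finite dimensional subspace $F \subseteq H_1$, there are unit vectors $\theta \in H_1 \ominus F$ with $\|\pi(y)\theta\|$ arbitrarily small.
Choosing vectors and terms of the approximate unit alternately, we may pass to a subsequence of $(u_n)$ and find an orthonormal sequence $(\theta_n)$ in $H_1$ such that
\[ \|\pi(u_n)\theta_n\| \leq \tfrac1n, \quad \|\theta_n-\pi(u_{n+1})\theta_n\| \leq \tfrac1n, \quad\text{and}\quad \|[u_n,a_j]\| \leq 2^{-n} \quad (j \leq n). \]
Set
\[ \xi_m := \frac{\theta_{3m}+\theta_{3m+1}+\theta_{3m+2}}{\sqrt3}, \qquad \zeta_m := \frac{\theta_{3m}-2\theta_{3m+1}+\theta_{3m+2}}{\sqrt6}. \]
By separability there is an infinite set $M \subseteq \N$ along which $\ip{\pi(a)\xi_m}{\zeta_m}$ converges for every $a \in A$.
Split $M$ into two infinite sets $M_0$ and $M_1$.
Let $t_{3m} := -1$ and $t_{3m+2} := 1$ for $m \in M_1$, and let $t_n := 0$ for all other $n$.

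The elements $f_n := u_{n+1}-u_n$ are positive with sum at most $1$, so
\[ V := \sum_n t_nf_n \]
is a self-adjoint contraction in $A^{**}$.
For each $j$, the series $\sum_n t_n[f_n,a_j]$ converges in norm.
Therefore $[V,A] \subseteq A$.
Moreover, $-2(1-f_n) \leq V-t_n \leq 2(1-f_n)$ and $\ip{\pi(1-f_n)\theta_n}{\theta_n} \to 0$.
Writing $V-t_n=(1-f_n)^{1/2}C_n(1-f_n)^{1/2}$ with $\|C_n\| \leq 2$, we see that
\begin{equation}
\label{Eigen}
\|\pi(V)\theta_n-t_n\theta_n\| \to 0.
\end{equation}

Take $\Phi(a) := VaV$ and $l := -\frac12V^2$, so that $L(a)=-\frac12[V,[V,a]] \in A$.
We check the hypotheses of Lemma \ref{Obstruction} for $m \in M$, with $\pi_m=\pi$.
Conditions (i) and (ii) hold by construction.
Both rates in (iii) equal $|\ip{\pi(V)\xi_m}{\zeta_m}|^2$, which tends to $0$ by \eqref{Eigen}, because $t_{3m}-2t_{3m+1}+t_{3m+2}=0$.
Finally, by \eqref{Eigen} again,
\[ \ip{\pi(\Phi(e))\xi_m}{\zeta_m} - \frac{t_{3m}^2-2t_{3m+1}^2+t_{3m+2}^2}{\sqrt{18}} \to 0. \]
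The fraction is $0$ on $M_0$ and $2/\sqrt{18}$ on $M_1$, which gives (iv).
\end{proof}

The second situation is modelled on Example \ref{BasicExample}.

\begin{prop}
\label{ManyIdeals}
Let $(I_m)_{m \in \N}$ be pairwise orthogonal ideals of $A$, and let $\pi_m:A \to B(H_m)$ be irreducible with $\pi_m(I_m) \neq 0$.
Suppose that there is a positive contraction $e \in A$ such that each $\pi_m(e)$ fixes two orthonormal vectors.
Then some generator on $A$ has no Lindblad decomposition.
\end{prop}

The proof occupies the rest of this section.
The main task is to find a substitute for the shift $(a_m) \mapsto (a_{m+1})$, when the algebras $\pi_m(A)$ may be quite different from each other.

Note that any irreducible representation is nonzero on at most one $I_m$; in particular, $\pi_m(I_n)=0$ for $n \neq m$.
Choose isometries $v_m:\C^2 \to H_m$ with $\pi_m(e)v_m=v_m$.
Passing to a subsequence, we may assume that the maps $v_m^*\pi_m(\cdot)v_m$ converge pointwise to a c.p.\ contraction $\phi:A \to M_2$.
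Let $\phi=v^*\sigma(\cdot)v$ be its minimal Stinespring dilation, where $\sigma:A \to B(K)$ and $v:\C^2 \to K$.
Since $\phi(e)=1$, $v$ is an isometry and $\sigma(e)v=v$.

\begin{lemma}
\label{Intertwiners}
There are finite rank contractions $q_m:K \to H_m$ such that
\[ \|\pi_m(a)q_m-q_m\sigma(a)\| \to 0 \quad (a \in A), \qquad \|q_mv-v_m\| \to 0, \]
and $q_m^*q_m \to 1$ strongly.
\end{lemma}

\begin{proof}
For finitely many $b_i \in A$ and $\alpha_i \in \C^2$, we have
\begin{equation}
\label{Norms}
\Big\|\sum_i \pi_m(b_i)v_m\alpha_i\Big\| \to \Big\|\sum_i \sigma(b_i)v\alpha_i\Big\|.
\end{equation}
Let $K_0$ be the linear span of $\sigma(A)v\C^2$; it is dense in $K$ and contains $v\C^2$.
Choose a Hamel basis of $K_0$ of the form $(\sigma(b_i)v\alpha_i)_i$, and define linear maps $U_m:K_0 \to H_m$ by $U_m\sigma(b_i)v\alpha_i := \pi_m(b_i)v_m\alpha_i$.
By \eqref{Norms}, $\|U_m\sigma(b)v\alpha-\pi_m(b)v_m\alpha\| \to 0$ for all $b \in A$ and $\alpha \in \C^2$.
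It follows that $\|U_mv-v_m\| \to 0$ and that, for $a \in A$,
\[ \|U_m\theta\| \to \|\theta\| \quad\text{and}\quad \|\pi_m(a)U_m\theta-U_m\sigma(a)\theta\| \to 0, \]
uniformly for $\theta$ in the unit ball of any finite dimensional subspace of $K_0$.

Let $\mathcal F \subset A$ be finite and let $\e>0$.
The projections onto finite dimensional subspaces of $K_0$ containing $v\C^2$ form an approximate unit for the compact operators on $K$.
By \cite{Arveson}, some convex combination $g$ of them satisfies $\|[\sigma(a),g]\|<\e$ for $a \in \mathcal F$.
Then $\limsup_m \|U_mg\| \leq 1$ and $\|U_mgv-v_m\| \to 0$.
Also,
\[ \pi_m(a)U_mg-U_mg\sigma(a) = (\pi_m(a)U_m-U_m\sigma(a))g+U_m[\sigma(a),g], \]
where $g$ and $[\sigma(a),g]$ have finite dimensional ranges in $K_0$.
So the left-hand side has norm less than $\e$ for $a \in \mathcal F$ and all large $m$.

Rescaling the operators $U_mg$ and using a diagonal sequence argument (cf.\ \cite[Section 4.1]{Tikuisis}), we obtain finite rank contractions $q_m$ with the first two properties.
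These and \eqref{Norms} give $\|q_m\theta\| \to \|\theta\|$ for $\theta \in K_0$, which implies the third.
\end{proof}

To pass from $A^{**}$ back to $A$, we use a standard convexity argument.

\begin{lemma}
\label{Convex}
Let $\mathcal C \subseteq A^n$ be convex, and suppose that its weak$^*$ closure in $(A^{**})^n$ contains $y=(y_1,\dots,y_n)$.
For every $\e>0$, there is $(x_1,\dots,x_n) \in \mathcal C$ with $\|x_j\|<\|y_j\|+\e$ for all $j$.
\end{lemma}

\begin{proof}
Let $\mathcal U \subseteq A^n$ be the open convex set defined by these inequalities.
If it misses $\mathcal C$, then some bounded functional $f$ satisfies $\mathrm{Re}\,f<1$ on $\mathcal U$ and $\mathrm{Re}\,f \geq 1$ on $\mathcal C$, whence $\mathrm{Re}\,f(y) \geq 1$.
But by Goldstine's theorem, $y$ is in the weak$^*$ closure of $t\,\mathcal U$ for some $t \in (0,1)$, a contradiction.
\end{proof}

Let $J$ be the closed span of the ideals $I_m$, and let $z_m \in A^{**}$ be the unit of the summand $B(H_m)$.
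The next lemma provides the substitute for the shift.

\begin{lemma}
\label{Shift}
There is a c.p.\ map $T:A \to A$ such that $T(a)-a \in J$ for all $a \in A$, and
\[ \ip{\pi_m(T(z_m))q_m\theta}{q_m\theta} \to 0 \quad\text{for all } \theta \in K. \]
\end{lemma}

\begin{proof}
Put $w_m := q_mq_{m+1}^*:H_{m+1} \to H_m$ and $s_m := (z_m-w_mw_m^*)^{1/2} \in B(H_m)$.
By Lemma \ref{Intertwiners}, $\|\pi_m(a)w_m-w_m\pi_{m+1}(a)\| \to 0$ for $a \in A$, and hence $\|[s_m,\pi_m(a)]\| \to 0$.
Thus the operators
\[ R_m(a) := s_m\pi_m(a)s_m+w_m\pi_{m+1}(a)w_m^*-\pi_m(a) \in B(H_m) \]
tend to $0$ in norm for each $a \in A$.
Moreover, for $\theta \in K$,
\begin{equation}
\label{SmallS}
s_m^2q_m\theta = q_m\big(1-q_{m+1}^*q_{m+1}q_m^*q_m\big)\theta \to 0.
\end{equation}

Fix $m$.
Let $\varepsilon_1,\dots,\varepsilon_n$ ($n \geq 1$) be orthonormal vectors in $H_m$ whose span contains the range of $w_m$, and let $\beta(a) \in M_n$ be the matrix of $w_m\pi_{m+1}(a)w_m^*$ with respect to them.
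Then $\beta$ is a c.p.\ contraction, and $\beta(z_m)=0$ since $\pi_{m+1}(I_m)=0$.
By Kaplansky's density theorem in $I_m^{**}$, there are positive contractions $y_\lambda \in I_m$ and contractive rows $r_\lambda \in M_{1,n}(I_m)$ such that
\[ y_\lambda \to z_m-s_m \quad\text{and}\quad r_\lambda \to (\varepsilon_1\varepsilon_1^*,\dots,\varepsilon_n\varepsilon_1^*) \]
in the $\sigma$-strong$^*$ topology.
Define c.p.\ maps $S_\lambda:A \to A$ by
\[ S_\lambda(a) := (1-y_\lambda)a(1-y_\lambda)+r_\lambda\beta(a)r_\lambda^*. \]
Then $S_\lambda(a)-a \to R_m(a)$ weak$^*$ in $A^{**}$, and
\[ \pi_m(S_\lambda(z_m)) = (1-\pi_m(y_\lambda))^2 \to s_m^2 \]
strongly.
As $q_m$ has finite rank, $S_\lambda$ eventually belongs to the convex set of c.p.\ maps $S:A \to A$ satisfying
\begin{equation}
\label{ConvexSet}
\|S\| \leq 2, \quad (S-\id)(A) \subseteq I_m, \quad\text{and}\quad \big\|q_m^*\big(\pi_m(S(z_m))-s_m^2\big)q_m\big\| \leq \tfrac1m.
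\end{equation}
By Lemma \ref{Convex}, this set contains a map $T_m$ with
\[ \|T_m(a_j)-a_j\| < \|R_m(a_j)\|+\tfrac1m \qquad (j=1,\dots,m). \]

Now let $m$ vary.
We have $\|T_m(a)-a\| \to 0$ for all $a \in A$, and these differences lie in orthogonal ideals.
So
\[ T(a) := a+\sum_m (T_m(a)-a) \]
converges in norm and $T(a)-a \in J$.
For any irreducible representation $\rho$ of $A$, the map $\rho \circ T$ equals either $\rho$ or some $\rho \circ T_m$.
Hence $T$ is c.p.
Finally, $\pi_m \circ T=\pi_m \circ T_m$ on $A$, and therefore on $A^{**}$.
The last assertion now follows from \eqref{SmallS} and \eqref{ConvexSet}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ManyIdeals}]
We first find a self-adjoint $b \in A$, a projection $P \in \sigma(A)'$, and an orthonormal basis $\alpha,\alpha'$ of $\C^2$ such that
\begin{equation}
\label{Gap}
\kappa := \ip{P(2\sigma(b)+1)v\alpha}{v\alpha'} \neq 0.
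\end{equation}
Let $\alpha_1,\alpha_2$ be the standard basis.
If $\ip{\phi(b)\alpha_1}{\alpha_2} \neq 0$ for some self-adjoint $b$, use this $b$, this basis, and $P=1$.
Otherwise, the cyclic subspaces generated by $v\alpha_1$ and $v\alpha_2$ are orthogonal.
Let $P$ be the projection onto the first of them, let $b=0$, and use the basis $(\alpha_1 \pm \alpha_2)/\sqrt2$; then $\kappa=\frac12$.
In either case, put $\xi_m := v_m\alpha$ and $\zeta_m := v_m\alpha'$.

\textbf{The generator.}
The contractions $q_mPq_m^* \in B(H_m) \subseteq I_m^{**}$ asymptotically commute in norm with each $a \in A$, by Lemma \ref{Intertwiners}.
By Kaplansky's density theorem, $q_mPq_m^*$ lies in the weak$^*$ closure of the convex set of contractions $x \in I_m$ with $\|(\pi_m(x)-q_mPq_m^*)v_m\| \leq \frac1m$.
Apply Lemma \ref{Convex}, with $\e=\frac1m$, to the image of this set under $x \mapsto ([x,a_j])_{j \leq m}$.
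Since $q_m^*v_m \to v$, we obtain contractions $x_m \in I_m$ such that
\begin{equation}
\label{Central}
\|[x_m,a]\| \to 0 \quad (a \in A) \quad\text{and}\quad \|\pi_m(x_m)v_m-q_mPv\| \to 0.
\end{equation}
Let $x := \sum_{m \text{ even}} x_m \in A^{**}$.
Then $xJ+Jx \subseteq J$ and $[x,A] \subseteq J$.
With $T$ as in Lemma \ref{Shift}, define
\[ X := b+x, \qquad \Phi(a) := X^*T(a)X, \qquad l := -\tfrac12b^2-x^*b-\tfrac12x^*x. \]
For $a \in A$,
\begin{align*}
\Phi(a)+l^*a+al &= X^*(T(a)-a)X-\tfrac12[b,[b,a]] \\
&\qquad + b[a,x]+[x^*,a]b+\tfrac12x^*[a,x]+\tfrac12[x^*,a]x,
\end{align*}
and each term on the right lies in $A$.
It remains to verify the hypotheses of Lemma \ref{Obstruction}, of which (i) and (ii) hold by the choice of $(v_m)$.

Put $Y_m := \sigma(b)+P$ for even $m$ and $Y_m := \sigma(b)$ for odd $m$.
By Lemma \ref{Intertwiners} and \eqref{Central},
\begin{equation}
\label{XY}
\|\pi_m(X)v_m-q_mY_mv\| \to 0.
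\end{equation}

\textbf{Condition (iii).}
Since $p_{\zeta_m} \leq z_m$,
\[ \ip{\pi_m(\Phi(p_{\zeta_m}))\xi_m}{\xi_m} \leq \ip{\pi_m(T(z_m))\pi_m(X)\xi_m}{\pi_m(X)\xi_m}. \]
This tends to $0$ by \eqref{XY} and Lemma \ref{Shift}, because $Y_mv\alpha$ takes at most two values.
The same argument applies with $\xi_m$ and $\zeta_m$ interchanged.

\textbf{Condition (iv).}
As $T(e)-e \in J$, we have $\|\pi_m(T(e)-e)\| \to 0$.
Hence, by \eqref{XY} and Lemma \ref{Intertwiners},
\[ \ip{\pi_m(\Phi(e))\xi_m}{\zeta_m}-\ip{Y_m\sigma(e)Y_mv\alpha}{v\alpha'} \to 0. \]
The second term depends only on the parity of $m$.
Since $\sigma(e)v=v$, its two values differ by
\[ \ip{P\sigma(be+eb+e)v\alpha}{v\alpha'} = \kappa, \]
which is nonzero by \eqref{Gap}.
\end{proof}

\section{The classification theorem}
\label{MainSec}

\begin{thm}
\label{MainThm}
For a separable $C^*$-algebra $A$, the following are equivalent.
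\begin{enumerate}
\item Every generator on $A$ has an inner Lindblad decomposition.
\item Every generator on $A$ has a Lindblad decomposition.
\item For all $a \in A_+$ and $\e>0$, $\her{(a-\e)_+}$ is the direct sum of a commutative $C^*$-algebra and finitely many simple $C^*$-algebras.
\item There is a family $(A_i)$ of distinct simple direct summands of $A$, with irreducible representations $\pi_i:A \to B(H_i)$ satisfying $\pi_i(A_i) \neq 0$, such that
\begin{enumerate}
\item[(a)] $A/\bigoplus_i A_i$ is commutative; and
\item[(b)] for all $a \in A$ and $\e>0$, all but finitely many of the operators $\pi_i(a)$ are within $\e$ of an operator of rank at most one.
\end{enumerate}
\end{enumerate}
\end{thm}

In (iii) and (iv), the commutative algebra may be zero and the family of simple algebras may be empty.

\begin{proof}
The implication (i) $\Rightarrow$ (ii) is trivial.

(ii) $\Rightarrow$ (iii):
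Let $c := (a-\e)_+$ and $B := \her{c}$, and let $I$ be the ideal of $A$ generated by the commutators of elements of $B$.
The positive contraction $e := \min(a/\e,1)$ satisfies $ec=c$.
If $\pi$ is an irreducible representation with $\pi(I) \neq 0$, then $\pi(B)$ is noncommutative.
So $\pi(c)$ has rank at least two, and $\pi(e)$ fixes two orthonormal vectors.
By Proposition \ref{ManyIdeals}, $I$ therefore contains no infinite family of pairwise orthogonal nonzero ideals.

It follows that every nonzero ideal contained in $I$ contains a nonzero ideal $S$ that is prime as a $C^*$-algebra; otherwise repeated splitting would produce such a family.
Being separable, $S$ has a faithful irreducible representation \cite[Proposition 4.3.6]{Pedersen}, which extends to an irreducible representation $\pi$ of $A$.
By Proposition \ref{NonSimple}, $\pi(A)$ is simple, so $\pi(S)=\pi(A)$.
Thus $S$ is simple and $A=S \oplus \ker\pi$.

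The simple direct summands of $A$ contained in $I$ are pairwise orthogonal, so there are finitely many of them, say $S_1,\dots,S_r$.
By the previous paragraph, the complement of their sum in $I$ is zero.
Hence $A=S_1 \oplus \cdots \oplus S_r \oplus I^\perp$, and
\[ B = (B \cap S_1) \oplus \cdots \oplus (B \cap S_r) \oplus (B \cap I^\perp). \]
Each $B \cap S_j$ is hereditary in $S_j$, hence simple or zero.
Commutators in $B \cap I^\perp$ lie in $I \cap I^\perp=0$.

(iii) $\Rightarrow$ (iv):
Let $h \in A$ be strictly positive.
The algebras $B_n := \her{(h-\frac1n)_+}$ increase and have dense union.
Let $(A_i)$ be the family of all ideals of $A$ that are simple and noncommutative.

We show that each $S=A_i$ is a direct summand.
For large $n$, $S \cap B_n$ is a noncommutative simple ideal of $B_n$.
It is therefore one of the simple summands given by (iii).
If $x$ is a positive element of the complementary summand, then $xSx \subseteq S \cap B_n$ is annihilated by $x$, which forces $x \in S^\perp$.
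So $B_n \subseteq S \oplus S^\perp$ for large $n$, and $A=S \oplus S^\perp$.

Each noncommutative simple summand of $B_n$ is hereditary in $A$, so it generates a simple ideal, which is one of the $A_i$.
Hence $B_n$ has commutative image in $A/\bigoplus_i A_i$, and (a) follows.
Choose irreducible representations $\pi_i$ with $\pi_i(A_i) \neq 0$.
For fixed $n$, the algebra $\pi_i(B_n) \cong A_i \cap B_n$ is commutative for all but finitely many $i$.
As $B_n$ is hereditary, it acts irreducibly on $\overline{\pi_i(B_n)H_i}$ if this space is nonzero.
So for these $i$ the space has dimension at most one.
By density of $\bigcup_n B_n$, we obtain (b).

(iv) $\Rightarrow$ (i):
Limits in $i$ are taken along the cofinite filter, and statements about them are vacuous if the family is finite.
Let $h \in A$ be strictly positive.
By (b), there are $\e_i>0$ with $\e_i \to 0$ such that the spectral projection of $\pi_i(h)$ for $(\e_i,\infty)$ has rank at most one.
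Let $p_i=p_{\Omega_i}$ be a rank one projection dominating it.
Then $\|\pi_i(h)(1-p_i)\| \to 0$.
Since $Ah$ is dense in $A$,
\begin{equation}
\label{RankOne}
\|\pi_i(a)(1-p_i)\| \to 0 \quad\text{and}\quad \|(1-p_i)\pi_i(a)\| \to 0 \qquad (a \in A).
\end{equation}

Let $L$ be a generator and put $c := 8\|L\|$.
Identify $A_i$ with $\pi_i(A_i)=\pi_i(A)$.
Apply Lemma \ref{IrredForm} to $\pi_i$, and then Proposition \ref{Gauge} to the restriction of $\pi_i \circ L$ to $A_i$.
This gives $k_i \in B(H_i)$ with $A_ik_i \subseteq A_i$ and $\|k_i\| \leq c$, such that
\[ \Psi_i(a) := \pi_i(L(a))-k_i^*\pi_i(a)-\pi_i(a)k_i \]
is c.p.\ on $A_i$.
On $A_i^\perp=\ker\pi_i$, it agrees with the c.p.\ map of Lemma \ref{IrredForm}.
So $\Psi_i$ is c.p.\ on $A$.
Subtracting from $k_i$ the scalar $c+\ip{k_i\Omega_i}{\Omega_i}$, whose real part is nonnegative, adds a nonnegative multiple of $\pi_i$ to $\Psi_i$.
We may thus assume instead that
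\begin{equation}
\label{Normalize}
\|k_i\| \leq 3c \quad\text{and}\quad p_i(k_i+c)p_i=0.
\end{equation}

By \eqref{RankOne}, $(1-p_i)\Psi_i(h)(1-p_i) \to 0$ in norm.
The operators $\Psi_i(h)$ are positive and uniformly bounded, so also $\Psi_i(h)(1-p_i) \to 0$.
Using \eqref{RankOne} again, this says that $\pi_i(h)(k_i+c)(1-p_i) \to 0$.
On the other hand, $\pi_i(h)(k_i+c)p_i \to 0$ by \eqref{RankOne} and \eqref{Normalize}.
As $Ah$ is dense in $A$, we conclude that
\begin{equation}
\label{Vanish}
\|\pi_i(a)(k_i+c)\| \to 0 \qquad (a \in A).
\end{equation}

Let $d_i \in A_i^{**}$ correspond to $k_i+c$ as in \eqref{Tilde}, and set
\[ k := -c1+\sum_i d_i \in A^{**}. \]
By \eqref{Vanish}, $ak+ca \in \bigoplus_i A_i$ for all $a \in A$.
Hence $Ak \subseteq A$, and $\Psi(a) := L(a)-k^*a-ak$ defines a map $A \to A$.
We have $\pi_i \circ \Psi=\Psi_i$, which is c.p.
If $\chi$ is a character of $A$ that vanishes on $\bigoplus_i A_i$, then $\chi \circ \Psi=\chi \circ L+2c\chi$, which is c.p.\ by Lemma \ref{IrredForm} because $c \geq \frac32\|L\|$.
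By (a), these characters and the representations $\pi_i$ together are faithful.
Therefore $\Psi$ is c.p.
\end{proof}

\begin{remark}
(i) Separability cannot be omitted.
If $L$ is a generator on $A=\ell^\infty(\N,M_2)$, then Lemma \ref{IrredForm}, applied to each coordinate, produces a bounded sequence $k \in A$ for which $a \mapsto L(a)-k^*a-ak$ is c.p.
So $A$ satisfies (i) but not (iii).

(ii) Even for simple algebras, one cannot ask for $k$ to be a two-sided multiplier.
Let $B$ be simple, unital and infinite dimensional, and let $(b_n)$ be pairwise orthogonal positive elements of norm one in $B$.
Put $A := B \otimes \K$ and $l := \sum_n b_n \otimes e_{n1} \in A^{**}$.
Then $Al \subseteq A$, so $L(a) := l^*a+al$ is a generator.
If $(\Psi,k)$ is any Lindblad decomposition of $L$ and $\pi$ is irreducible, then \eqref{RateBound}, with $\Phi=0$ and an arbitrary orthonormal pair, shows that $\pi(l-k)$ is a scalar.
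Since $\pi(l)\pi(1 \otimes e_{11})=\pi(l) \notin \pi(A)$, it follows that $kA \not\subseteq A$.
\end{remark}

\section{Markov semigroups and stable \texorpdfstring{$C^*$}{C*}-algebras}
\label{SpatialSec}

A \textbf{Markov semigroup} on a unital $C^*$-algebra $A$ is a semigroup $(T_t)_{t \geq 0}$ of unital c.p.\ maps with $T_0=\id$.
Following \cite{BLS}, a norm continuous Markov semigroup is \textbf{spatial} if there is a norm continuous semigroup $(c_t)$ in $A$, with $c_0=1$, such that $a \mapsto T_t(a)-c_t^*ac_t$ is c.p.\ for all $t$.
It is shown in \cite{BLS} that this holds if and only if the generator has the form \eqref{Form} with $\Psi:A \to A$ c.p.\ and $k \in A$.

\begin{cor}
For a separable unital $C^*$-algebra $A$, the following are equivalent.
\begin{enumerate}
\item Every norm continuous Markov semigroup on $A$ is spatial.
\item The generator of every such semigroup has the form
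\[ L(a) = i[h,a]+\Psi(a)-\tfrac12\big(\Psi(1)a+a\Psi(1)\big), \]
where $h \in A$ is self-adjoint and $\Psi:A \to A$ is c.p.
\item The same holds with an arbitrary $*$-derivation of $A$ allowed in place of $i[h,\cdot\,]$.
\item $A \cong C(X) \oplus A_1 \oplus \cdots \oplus A_n$, where $X$ is a possibly empty compact metrizable space, $n \geq 0$, and $A_1,\dots,A_n$ are simple.
\end{enumerate}
Conditions (i)--(iii) also hold for nonseparable simple unital $C^*$-algebras.
\end{cor}

\begin{proof}
If $L(1)=0$ and $k \in A$, then \eqref{Form} forces $k=-\frac12\Psi(1)-ih$ with $h \in A$ self-adjoint.
So (ii) says that every generator with $L(1)=0$ has an inner Lindblad decomposition.
Thus (i) $\Leftrightarrow$ (ii) by \cite{BLS}, (iv) $\Rightarrow$ (ii) by Theorem \ref{MainThm}, and the final assertion follows from Theorem \ref{SimpleThm}.
Clearly (ii) $\Rightarrow$ (iii).

Assume (iii), and let $L$ be any generator on $A$.
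By the Lie product formula, $L'(a) := L(a)-\frac12(L(1)a+aL(1))$ is a generator, and $L'(1)=0$.
By the Kadison--Sakai theorem (see \cite[Section 8.6]{Pedersen}), every $*$-derivation of $A$ has the form $i[h,\cdot\,]$ with $h=h^* \in A^{**}$.
So $L'$ has a Lindblad decomposition, and hence so does $L$.
Now (iv) is condition (iii) of Theorem \ref{MainThm} with $a=1$ and $\e=\frac12$.
\end{proof}

Without a unit, the commutative and simple parts need not split off from each other.
For instance, the algebra of sequences in $M_2$ that converge to a multiple of $e_{11}$ satisfies condition (iv) of Theorem \ref{MainThm}.
This phenomenon disappears when there are no characters.

\begin{cor}
Let $A$ be a separable $C^*$-algebra with no characters, for example a stable one.
Every generator on $A$ has a Lindblad decomposition if and only if $A$ is a $c_0$-direct sum of simple $C^*$-algebras.
\end{cor}

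\begin{proof}
Such a direct sum satisfies condition (iv) of Theorem \ref{MainThm}.
Conversely, if that condition holds, then the commutative quotient $A/\bigoplus_i A_i$ has no characters and is therefore zero.
\end{proof}

\end{document}
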